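\documentclass[10pt,english,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\operatorname}

\begin{document}

\title[The relative Kleppner condition, traces and simplicity]
{On the relative Kleppner condition:\\ an elementary proof of uniqueness of the trace and simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B\'edos and Omland used the relative Kleppner condition to give a criterion for a reduced twisted group C$^*$-algebra to have a unique tracial state. They deduced simplicity when the group is amenable, or when the group is exact and the algebra has stable rank one. We give a short elementary proof of their theorem in full. Uniqueness of the trace comes from one application of the Cauchy--Schwarz inequality. In the exact case, a dimension count in a finite quotient of a free group takes the place of Haagerup's theorem on quasitraces.
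\end{abstract}

\maketitle

\section{Introduction}

A $2$-cocycle $\sigma$ on a discrete group $G$ gives rise to a C$^*$-algebra $C_r^*(G,\sigma)$ with a canonical faithful tracial state. Two basic questions are whether there are other tracial states and whether the algebra is simple. Following B\'edos and Omland, one says that $(G,\sigma)$ has \emph{the unique trace property} when there are no others, and is \emph{$C^*$-simple} when the algebra is simple.

The main result of their paper \cite[Theorem~4.9]{BO18} approaches both questions through a normal subgroup $H$ of $G$. Suppose that $(G,H,\sigma)$ satisfies \emph{the relative Kleppner condition}, and that the subalgebra associated with $H$ has only one $G/H$-invariant tracial state. Then $(G,\sigma)$ has the unique trace property. It is moreover $C^*$-simple if $G$ is amenable, or if $G$ is exact and $C_r^*(G,\sigma)$ has stable rank one. We refer to \cite{BO23,Om} for later work on this condition. Our purpose is to prove this theorem (Theorem~\ref{main} below) by elementary means.

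For the first assertion, the proof in \cite{BO18} writes $C_r^*(G,\sigma)$ as a twisted crossed product by $G/H$. It shows by cocycle computations that $G/H$ acts freely on the twisted group von~Neumann algebra of $H$, and then applies a theorem on traces of crossed products \cite[Proposition~9]{Bed}. All three steps can be omitted. Distinct $H$-conjugates of an element differ by a nontrivial element of $H$, so the corresponding unitaries are orthonormal with respect to any tracial state, and Cauchy--Schwarz finishes the argument. This use of orthonormal conjugates is due to Carey and Moran \cite[Lemma~4.1]{CM}. B\'edos and Omland applied it to FC-hypercentral groups in \cite[Lemma~2.1 and Section~3]{BO16}, and what we observe is that it also gives their later theorem directly.

For simplicity, one must show that every proper ideal is annihilated by a tracial state, a property studied by Murphy \cite{Mur}. This is easy when $G$ is amenable. The exact case, quoted in \cite{BO18} as a consequence of \cite{Mur}, lies much deeper. The known route to it combines Kirchberg's theorem that exactness passes to quotients with Haagerup's theorem that a stably finite unital exact C$^*$-algebra has a tracial state. Haagerup's proof \cite{Haa} uses quasitraces, $AW^*$-completions and the work of Blackadar and Handelman \cite{BH}. Later proofs use random matrices \cite{HT99} or the fact that reduced C$^*$-algebras of free groups are MF \cite{HT05} (see \cite[Section~3]{MR}). A recent one, due to Gould and Robert and known to us through \cite[Section~1.4]{BR}, uses selflessness. Brown and Winter \cite{BW} have a short proof under the stronger hypothesis of locally finite nuclear dimension.

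We use none of these results. We keep the outline of \cite[Section~2]{Haa} and \cite{HT99}: in the absence of a trace, one builds a left invertible element with the help of free generators, and then replaces the generators by matrices. The hard part of the random matrix proofs is to rule out all outlying eigenvalues after this replacement. We allow them instead. A moment estimate shows that they are few, and since our matrix has twice as many columns as rows, we can afford to compress them away (Lemma~\ref{compress}). We have not seen this step used for this purpose before. Beyond textbook material, the only result we quote is a standard characterization of exact groups (Theorem~\ref{roe}).

Section~\ref{prelim} fixes the notation. Section~\ref{traces} deals with uniqueness of the trace and Section~\ref{ideals} with ideals. The theorem is stated and deduced in Section~\ref{conclusion}.

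\section{Preliminaries and known results}\label{prelim}

\subsection{Twisted group algebras}
Let $G$ be a discrete group with identity $e$, and let $\sigma\in Z^2(G,\T)$ be a normalized $2$-cocycle. The unitaries $u_g$ on $\ell^2(G)$ defined by $u_g\delta_h=\sigma(g,h)\delta_{gh}$ satisfy
\[
u_gu_h=\sigma(g,h)\,u_{gh},
\]
and $C_r^*(G,\sigma)$ is their closed linear span. The canonical tracial state $\tau$ is faithful and is determined by $\tau(u_g)=0$ for $g\neq e$. When $\sigma=1$ we write $\lambda(g)$ for $u_g$.

Let $H$ be a normal subgroup of $G$, set $K=G/H$, and let $\sigma'$ be the restriction of $\sigma$ to $H\times H$. As usual, $C_r^*(H,\sigma')$ is identified with the closed span of $\{u_h:h\in H\}$, and $\tau'$ is the restriction of $\tau$ to it. A tracial state of $C_r^*(H,\sigma')$ is \emph{$K$-invariant} if it is invariant under conjugation by $u_g$ for every $g\in G$ (equivalently, for one $g$ in each coset of $H$).

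\subsection{The relative Kleppner condition}
For $g\in G$, set $C_H(g)=\{sgs^{-1}:s\in H\}$. One calls $g$ \emph{$\sigma$-regular w.r.t.\ $H$} if $\sigma(s,g)=\sigma(g,s)$ for all $s\in H$ commuting with $g$. This says that $u_g$ commutes with $u_s$ for all such $s$, so it is a property of the class $C_H(g)$.

\begin{definition}[{\cite[Definition~4.5]{BO18}}]
The \emph{relative Kleppner condition} holds for $(G,H,\sigma)$ if $C_H(g)$ is infinite for each $g\in G\setminus H$ that is $\sigma$-regular w.r.t.\ $H$.
\end{definition}

\subsection{Exactness and stable rank one}
Ideals are closed and two-sided, and tensor products are minimal. A C$^*$-algebra $D$ is \emph{nuclear} if $\op{id}_D$ is a point-norm limit of compositions of completely positive contractions $D\to M_k(\C)\to D$. Let $C_u^*(G)$ be the uniform Roe algebra, generated on $\ell^2(G)$ by $\lambda(G)$ and $\ell^\infty(G)$.

\begin{theorem}[\cite{Oz}; see {\cite[Theorem~5.1.6]{BrOz}}]\label{roe}
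A discrete group $G$ is exact if and only if $C_u^*(G)$ is nuclear.
\end{theorem}

Since $u_g$ is the product of $\lambda(g)$ and the function $\sigma(g,\cdot)\in\ell^\infty(G)$, we have
\begin{equation}\label{inclusion}
C_r^*(G,\sigma)\subset C_u^*(G).
\end{equation}

A unital C$^*$-algebra has \emph{stable rank one} if its invertible elements are dense. This clearly passes to quotients. We will use it only through the following well-known fact (cf.~\cite{Rie}).

\begin{lemma}\label{sr}
Let $B\neq 0$ be a unital C$^*$-algebra of stable rank one, and let $N\geq1$. Then no $N\times(N+1)$ matrix over $B$ is left invertible.
\end{lemma}

\begin{proof}
Let $S$ be a counterexample with $N$ minimal. Left invertibility is an open condition, so we may assume that the upper left entry of $S$ is invertible. Row and column operations then turn $S$ into a left invertible block diagonal matrix $\op{diag}(1,S')$. If $N=1$, this is the row $(1,0)$, which has no left inverse. If $N>1$, then $S'$ is a smaller counterexample.
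\end{proof}

\section{On normal subgroups and uniqueness of the trace}\label{traces}

\begin{proposition}\label{unique}
Suppose that the relative Kleppner condition holds for $(G,H,\sigma)$. If $\varphi$ is a tracial state of $C_r^*(G,\sigma)$ with $\varphi(u_h)=0$ for all $h\in H\setminus\{e\}$, then $\varphi=\tau$.
\end{proposition}

\begin{proof}
Let $g\in G\setminus H$. We must show that $\varphi(u_g)=0$. If $g$ is not $\sigma$-regular w.r.t.\ $H$, then $u_su_gu_s^*=zu_g$ for some $s\in H$ and some scalar $z\neq1$. Hence $\varphi(u_g)=z\varphi(u_g)$, and we are done.

Otherwise $C_H(g)$ is infinite. Given $n$, choose $s_1,\dots,s_n\in H$ such that the elements $g_i=s_igs_i^{-1}$ are distinct, and set $v_i=u_{s_i}u_gu_{s_i}^*\in\T u_{g_i}$. As $H$ is normal, all the $g_i$ lie in the coset $gH$. For $i\neq j$ we thus have $g_i^{-1}g_j\in H\setminus\{e\}$, so $\varphi(v_i^*v_j)=0$. Also, $\varphi(v_i)=\varphi(u_g)$ for every $i$. With $v=v_1+\dots+v_n$, the Cauchy--Schwarz inequality gives
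\[
n^2\,\lvert\varphi(u_g)\rvert^2=\lvert\varphi(v)\rvert^2\leq\varphi(v^*v)=n.
\]
Since $n$ is arbitrary, $\varphi(u_g)=0$.
\end{proof}

\section{On tracial states that vanish on an ideal}\label{ideals}

\subsection{Amenable groups}
Here we repeat the usual averaging argument, as found for instance in \cite[Corollary~2.3]{BO16}.

\begin{proposition}\label{amenable}
If $G$ is amenable and $I$ is a proper ideal of $C_r^*(G,\sigma)$, then some tracial state vanishes on $I$.
\end{proposition}

\begin{proof}
Take a state $\omega$ vanishing on $I$ and a right invariant mean $m$ on $G$. Then $\varphi(a)=m\big(g\mapsto\omega(u_gau_g^*)\big)$ defines a state vanishing on $I$. It is invariant under conjugation by every $u_h$, hence tracial.
\end{proof}

\subsection{Subalgebras of nuclear C$^*$-algebras}
In this subsection, $A$ is any unital C$^*$-algebra, $I$ is a proper ideal of $A$, and $\pi\colon A\to A/I$ is the quotient map. Maps between C$^*$-algebras are applied entrywise to matrices. We let $t_1,\dots,t_n$ denote the generators of the free group $\F_n$.

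The first lemma is a version of \cite[Lemma~2.1]{Haa} relative to $I$.

\begin{lemma}\label{rows}
Assume that no tracial state of $A$ vanishes on $I$, and let $\varepsilon>0$. Then there are rows $a_1,\dots,a_n\in M_{1,2}(A)$ such that
\begin{equation}\label{roweq}
\sum_i a_i^*a_i\leq 1_2,\qquad
\pi\Big(\sum_i a_i^*a_i\Big)=1_2,\qquad
\sum_i a_ia_i^*\leq\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Consider the convex cone of all elements $b+\sum_i(x_i^*x_i-x_ix_i^*)$, where $b\in I_+$ and $(x_i)$ is a finite family in $A$. It contains a positive invertible element. Otherwise, the Hahn--Banach theorem would give a state that is nonpositive on the cone. This state would vanish on $I$, and would be tracial because $x_i$ may be replaced by $x_i^*$. After scaling, we therefore have $b$ and $(x_i)$ with
\[
h:=b+\sum_i x_i^*x_i\;\geq\;1+\sum_i x_ix_i^*.
\]
Set $y_i=x_ih^{-1/2}$, $\Phi(x)=\sum_i y_ixy_i^*$ and $\theta=1-\lVert h\rVert^{-1}\in[0,1)$. Then
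\[
\sum_i y_i^*y_i=1-h^{-1/2}bh^{-1/2}
\qquad\text{and}\qquad
\Phi(h)=\sum_i x_ix_i^*\leq h-1\leq\theta h.
\]
Let $w$ run through the family of all products $y_{i_1}\cdots y_{i_m}$. The first formula gives $\sum w^*w\leq1$ and $\pi(\sum w^*w)=1$. The second gives
\[
\sum ww^*=\Phi^m(1)\leq\Phi^m(h)\leq\theta^mh\leq\varepsilon/2
\]
when $m$ is large. Take the $a_i$ to be the rows $(w,0)$ and $(0,w)$.
\end{proof}

The next estimate parallels \cite[Lemma~2.3]{Haa}. The splitting of the generators in its proof comes from Haagerup and Pisier \cite{HP}.

\begin{lemma}\label{free}
If $a_1,\dots,a_n$ satisfy \eqref{roweq}, then
\[
\Big\lVert\sum_{i\neq j}a_i^*a_j\otimes\lambda(t_i^{-1}t_j)\Big\rVert\leq2\sqrt\varepsilon+2\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $P_i$ be the projection of $\ell^2(\F_n)$ onto the closed span of the reduced words beginning with $t_i^{-1}$, and set
\[
X=\sum_i a_i\otimes\lambda(t_i)(1-P_i),\qquad Y=\sum_i a_i\otimes\lambda(t_i)P_i.
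\]
The $P_i$ are pairwise orthogonal. So are the ranges of the operators $\lambda(t_i)(1-P_i)$, the $i$th range being spanned by the words beginning with $t_i$. Hence
\[
X^*X=\sum_i a_i^*a_i\otimes(1-P_i)\leq1,\qquad
YY^*=\sum_i a_ia_i^*\otimes\lambda(t_i)P_i\lambda(t_i)^*\leq\varepsilon.
\]
The operator to be estimated is
\[
(X+Y)^*(X+Y)-\sum_i a_i^*a_i\otimes1=X^*Y+Y^*X+Y^*Y-\sum_i a_i^*a_i\otimes P_i.
\]
The last sum has norm $\max_i\lVert a_i\rVert^2\leq\varepsilon$, and the assertion follows.
\end{proof}

We now pass to matrices. Approximating the trace of $\F_n$ by means of finite quotients is a familiar device \cite{Was}, and the point is to get a norm estimate out of it. For a scalar matrix $J$, we also write $J$ for $1\otimes J$.

\begin{lemma}\label{compress}
Let $c_{ij}\in M_k(\C)\otimes M_2(\C)$ be such that $T=\sum_{i\neq j}c_{ij}\otimes\lambda(t_i^{-1}t_j)$ is self-adjoint and $\lVert T\rVert\leq1/4$. Then there are $N\geq1$, unitaries $U_1,\dots,U_n\in M_N(\C)$ and an isometry $J\colon\C^{N+1}\to\C^2\otimes\C^N$ such that
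\[
\Big\lVert J^*\Big(\sum_{i\neq j}c_{ij}\otimes U_i^*U_j\Big)J\Big\rVert\leq\frac12.
\]
\end{lemma}

\begin{proof}
Fix $p$ with $4^p>2k^2$. Since $\F_n$ is residually finite, it has a finite quotient in which every nontrivial word of length at most $4p$ remains nontrivial. Let $N$ be the order of this quotient, and let $U_i$ be the image of $t_i$ in its regular representation. The matrix $R=\sum_{i\neq j}c_{ij}\otimes U_i^*U_j$ on $\C^k\otimes\C^{2N}$ is self-adjoint. Only words of length at most $4p$ occur when $T^{2p}$ is expanded. So, with $\op{tr}$ denoting normalized matrix traces and $\tau_{\F_n}$ the canonical trace,
\[
\op{tr}(R^{2p})=(\op{tr}\otimes\tau_{\F_n})(T^{2p})\leq4^{-2p}.
\]
Let $W$ be the span of the eigenvectors of $R$ whose eigenvalues exceed $1/2$ in absolute value. Then $2^{-2p}\dim W\leq2kN\op{tr}(R^{2p})$, so $\dim W\leq2kN4^{-p}$.

Each vector of $\C^k\otimes\C^{2N}$ has $k$ components in $\C^{2N}$. The components of the vectors in a basis of $W$ span a subspace $V\subset\C^{2N}$ with $W\subset\C^k\otimes V$ and
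\[
\dim V\leq k\dim W\leq2k^2\,4^{-p}N<N.
\]
We can therefore choose an isometry $J\colon\C^{N+1}\to V^\perp$. The range of $1\otimes J$ lies in $W^\perp$, where $R$ has norm at most $1/2$.
\end{proof}

\begin{proposition}\label{exact}
Assume that $A$ is a C$^*$-subalgebra of a nuclear C$^*$-algebra $D$, and that no tracial state of $A$ vanishes on $I$. Then, for some $N\geq1$, there is a left invertible $N\times(N+1)$ matrix over $A/I$.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_n$ be given by Lemma~\ref{rows} with $\varepsilon=1/100$. Choose completely positive contractions $\phi\colon D\to M_k(\C)$ and $\psi\colon M_k(\C)\to D$ such that the matrices $c_{ij}=\phi(a_i^*a_j)$ satisfy
\begin{equation}\label{approx}
\sum_{i\neq j}\lVert\psi(c_{ij})-a_i^*a_j\rVert<\frac12.
\end{equation}
The operator in Lemma~\ref{free} is self-adjoint and has norm at most $1/4$. The same is then true of its image $\sum_{i\neq j}c_{ij}\otimes\lambda(t_i^{-1}t_j)$ under $\phi\otimes\op{id}$. Let $N$, $U_i$ and $J$ be given by Lemma~\ref{compress}. Applying $\psi\otimes\op{id}$ to the compression in that lemma and using \eqref{approx}, we find that
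\[
E:=J^*\Big(\sum_{i\neq j}a_i^*a_j\otimes U_i^*U_j\Big)J\in M_{N+1}(A)
\]
has norm less than $1$. Now $S=\big(\sum_i a_i\otimes U_i\big)J$ is an $N\times(N+1)$ matrix over $A$, and
\[
S^*S=J^*\Big(\sum_i a_i^*a_i\otimes1_N\Big)J+E.
\]
By \eqref{roweq}, $\pi(S)^*\pi(S)=1+\pi(E)$, which is invertible. So $\pi(S)$ is left invertible.
\end{proof}

\section{The theorem of B\'edos and Omland}\label{conclusion}

\begin{theorem}[{\cite[Theorem~4.9]{BO18}}]\label{main}
Let $H$ be a normal subgroup of a discrete group $G$, let $K=G/H$ and let $\sigma\in Z^2(G,\T)$. Suppose that the relative Kleppner condition holds for $(G,H,\sigma)$, and that $C_r^*(H,\sigma')$ has no $K$-invariant tracial state other than $\tau'$. Then $\tau$ is the only tracial state of $C_r^*(G,\sigma)$. Furthermore, $C_r^*(G,\sigma)$ is simple in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is amenable;
\item[(b)] $G$ is exact and $C_r^*(G,\sigma)$ has stable rank one.
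\end{itemize}
\end{theorem}

\begin{proof}
Any tracial state of $A=C_r^*(G,\sigma)$ restricts to a $K$-invariant tracial state of $C_r^*(H,\sigma')$, hence to $\tau'$. By Proposition~\ref{unique}, it equals $\tau$.

Let $I$ be a proper ideal of $A$. In case (a), some tracial state vanishes on $I$ by Proposition~\ref{amenable}. In case (b), $A$ lies in a nuclear C$^*$-algebra by Theorem~\ref{roe} and \eqref{inclusion}, and $A/I$ has stable rank one. So Proposition~\ref{exact} and Lemma~\ref{sr} give the same conclusion. In both cases this tracial state must be $\tau$. As $\tau$ is faithful, $I=0$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{exact} only uses that the inclusion of $A$ into $D$ approximately factors through matrix algebras. With $D=\mathcal B(\mathcal H)$, it therefore applies to every unital exact C$^*$-algebra. Adding a zero row to the resulting matrix gives a square matrix that is left invertible but not invertible. Taking $I=0$, we recover Haagerup's theorem that stably finite unital exact C$^*$-algebras have tracial states. We make no claim about his finer result on the linearity of quasitraces. The approximation hypothesis cannot be dropped from the proposition, since OpenAI's solution of the quasitrace problem yields stably finite unital C$^*$-algebras without tracial states (see \cite{BR}).
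\end{remark}

\end{document}
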